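\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\title[Minimal models and hard Lefschetz solvmanifolds]{Universality of minimal models of solvmanifolds, and the hard Lefschetz property without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{solvmanifold, Sullivan's minimal model, Kan--Thurston theorem, formality, hard Lefschetz property, unipotent hull}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gal}{\operatorname{Gal}}
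\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the Sullivan minimal models of solvmanifolds up to any prescribed degree. A minimal algebra over $\Q$ generated in degrees at most $n$ is the $n$-minimal model of a solvmanifold if and only if it is finitely generated and has a generator of degree one. For infra-solvmanifolds, finite generation is the only condition. This is a rational Kan--Thurston theorem for virtually polycyclic groups. We also construct a symplectic solvmanifold which has the hard Lefschetz property and is not formal. For two-step solvable groups we show that the hard Lefschetz property forces the unipotent hull to be abelian, which answers a question of Andrada and Garrone.
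\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to find out which minimal algebras occur, up to any given degree, as minimal models of solvmanifolds. The second is to decide whether a solvmanifold with the hard Lefschetz property must be formal. Both questions concern ordinary, untwisted coefficients.

We begin with the setting. A solvmanifold is a quotient $\Gamma\backslash G$ of a non-trivial simply connected solvable Lie group by a lattice. An infra-solvmanifold is a compact quotient of such a $G$ by a torsion-free discrete subgroup of $G\rtimes{\rm Aut}(G)$ whose image in ${\rm Aut}(G)$ is relatively compact. These manifolds are aspherical, with virtually polycyclic fundamental groups. The \emph{$n$-minimal model} of a space is the subalgebra of its rational minimal model generated in degrees $\le n$. It determines the rational cohomology ring and the Massey products in degrees $\le n$.

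For nilmanifolds both questions have classical answers. By the theorems of Malcev and Nomizu \cite{Nom}, their minimal models are exactly the finitely generated minimal algebras with all generators in degree one. A nilmanifold which is formal \cite{H} or hard Lefschetz \cite{BG} is a torus. Kasuya \cite{Kas} extended these results to solvmanifolds by taking coefficients in a sum of rank one local systems. With these coefficients the minimal model is the cochain algebra $\bigwedge\fu^*$ of the unipotent hull $\mathbf U_G$, so it is again generated in degree one. Twisted formality, and in the symplectic case the twisted hard Lefschetz property, hold exactly when $\mathbf U_G$ is abelian.

The untwisted de Rham algebra is modelled by the invariants of a reductive group in $\bigwedge\fu^*$ (\cite{B}, \cite[Section 7]{Kas}). We prove that these algebras of invariants are as general as they could possibly be.

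\begin{theorem}[Theorems \ref{solv} and \ref{infra}]\label{main}
Let $n\ge1$ and let $\M=\bigwedge V$ be a minimal Sullivan algebra over $\Q$ with $V=V^1\oplus\dots\oplus V^n$.
\begin{enumerate}
\item $\M$ is the $n$-minimal model of a solvmanifold if and only if $\dim V<\infty$ and $V^1\ne0$. The group $G$ can then be chosen completely solvable.
\item $\M$ is the $n$-minimal model of an infra-solvmanifold if and only if $\dim V<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{KTcor}
For every simply connected finite complex $X$ and every $n$, some infra-solvmanifold has the same $n$-minimal model as $X$, and some solvmanifold has the same $n$-minimal model as $X\times S^1$.
\end{corollary}

Kan and Thurston \cite{KT} showed that every connected space has the homology of a discrete group. Corollary \ref{KTcor} says that for simply connected finite complexes, rationally and in any finite range, torsion-free virtually polycyclic groups suffice. The bound $n$ cannot be dropped, since infra-solvmanifolds have Euler characteristic zero.

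We turn to the second question. A symplectic manifold $(M^{2m},\omega)$ has the hard Lefschetz property if $[\omega]^j:H^{m-j}(M,\R)\to H^{m+j}(M,\R)$ is bijective for all $j\ge 0$. The relation between this property and formality was examined in \cite{IRTU}, and Cavalcanti \cite{Cav} obtained a simply connected non-formal hard Lefschetz manifold by blowing up. Bock \cite{Bock} studied the relation for solvmanifolds of dimension at most six. The hard Lefschetz solvmanifolds found there and in \cite{Saw,K2} are formal, and to our knowledge no non-formal one was known in any dimension.

\begin{theorem}[Theorem \ref{example}]\label{main2}
There is a completely solvable solvmanifold with a non-trivial triple Massey product and an invariant symplectic form which has the hard Lefschetz property. The same manifold carries an invariant symplectic form without this property.
\end{theorem}

Andrada and Garrone \cite{AG} asked whether the hard Lefschetz property fails for all symplectic forms on $\Gamma\backslash G$ when $G=\R^k\ltimes_\phi\R^m$ and $\phi$ is not semi-simple. They proved this for completely solvable $G$ with $k=1$. These groups are two-step solvable and have non-abelian unipotent hull, so the next theorem gives an affirmative answer in general. It also shows that the group in Theorem \ref{main2} cannot be two-step solvable.

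\begin{theorem}[Theorem \ref{twostep}]\label{main3}
Let $(\Gamma\backslash G,\omega)$ be a symplectic solvmanifold with $[G,G]$ abelian. It has the hard Lefschetz property if and only if $\mathbf U_G$ is abelian. In that case it is formal.
\end{theorem}

The main tool for Theorem \ref{main} is a local system which surjects onto the trivial one, although its tensor powers are acyclic in a large range. It allows us to trade generators of degree $k$ for twisted generators of degree $k-1$, until a Lie algebra remains. Pushing unwanted weights into high degree by a large field extension is a device used by Quillen \cite{Q} over finite fields. Theorem \ref{main2} starts from the twisted Massey products which Kasuya found on Sawai's example \cite[Section 9]{Kas}. We multiply the twisted classes by classes on other Lie algebras so that the failures of the Lefschetz symmetry cancel.

\section{Preliminaries on minimal models and invariant forms}

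\subsection{Sullivan algebras}
DGAs are graded commutative, non-negatively graded and, unless stated otherwise, defined over $\Q$. We write $\bigwedge V$ for the free graded commutative algebra on $V$, and $A_{PL}$ for rational polynomial forms. A morphism is an \emph{$n$-equivalence} if it is bijective on $H^{\le n}$ and injective on $H^{n+1}$. A minimal algebra generated in degrees $\le n$ is the $n$-minimal model of $X$ exactly when it admits an $n$-equivalence to $A_{PL}(X)$. A Hirsch extension of $A$ is a DGA $A\otimes\bigwedge(y)$ with $\deg y\ge1$ and $dy\in A$. We use the following standard facts (see \cite[Sections 12 and 14]{FHT}).
\begin{itemize}
\item[(M1)] An $n$-equivalence $A\to B$ induces an $n$-equivalence of Hirsch extensions $A\otimes\bigwedge(y)\to B\otimes\bigwedge(y)$. (Filter the mapping cone by powers of $y$.)
\item[(M2)] A morphism from a Sullivan algebra lifts through any surjective quasi-isomorphism.
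\item[(M3)] If $H^*(A)$ is connected, of finite type and $H^1(A)=0$, then the minimal model of $A$ is of finite type and has no generators of degree one.
\end{itemize}

\subsection{Pairs}
A \emph{pair} $(\n,\bS)$ is a finite-dimensional nilpotent Lie algebra $\n$ over $\Q$ with an action by automorphisms of a reductive $\Q$-group $\bS$, possibly disconnected. Let $\bN$ be the unipotent group of $\n$. A \emph{module} over the pair is a finite-dimensional algebraic representation $W$ of $\bN\rtimes\bS$ over $\Q$. We put
\[
C(\n,\bS;W)=\Bigl(\bigwedge\n^*\otimes W\Bigr)^{\bS},\qquad C(\n,\bS)=C(\n,\bS;\Q).
\]
Taking $\bS$-invariants is exact, so it commutes with cohomology.

\begin{theorem}[{\cite[Theorem 1.8]{B}}]\label{baues}
Let $M$ be an infra-solvmanifold, let $\mathbf U\rtimes\bS$ be a Levi decomposition of the $\Q$-algebraic hull of $\pi_1(M)$, and let $\fu$ be the Lie algebra of $\mathbf U$. Then there is a quasi-isomorphism from $C(\fu,\bS)\otimes\R$ to the de Rham algebra of $M$.
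\end{theorem}

\begin{proposition}\label{finite}
The minimal model of an infra-solvmanifold is of finite type.
\end{proposition}
\begin{proof}
Minimal models commute with extension of scalars, so it is enough to treat $C=C(\fu,\bS)$. Let $\mathfrak i$ be the subalgebra of $\fu$ generated by the non-trivial isotypic components. It is normalized by $\fu^{\bS}$, hence is an ideal, and $H^1(C(\mathfrak i,\bS))=0$. Put $A=\bigwedge(\fu/\mathfrak i)^*\subset C$, and take a minimal relative Sullivan model $A\otimes\bigwedge Y\to C$. As an $A$-module, $C$ is a direct summand of the semifree module $\bigwedge\fu^*$. Applying $\Q\otimes_A-$ therefore gives a quasi-isomorphism $\bigwedge Y\to C(\mathfrak i,\bS)$. By (M3), $Y$ is of finite type. Thus $C$ has a Sullivan model of finite type, and its minimal model is a tensor factor of this model.
\end{proof}

\section{Construction of lattices}

We need a criterion for a pair to come from a manifold. Rational models of this kind are also treated in \cite{K3}; we give a direct proof.

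\begin{proposition}\label{lattice}
Let $(\n,\bT\rtimes F)$ be a pair, where $\bT$ is a $\Q$-torus split over $\R$ and $F$ is a finite group. Suppose that we have:
\begin{itemize}
\item[(a)] an equivariant surjection $\pi:\n\to E$ onto a non-zero abelian Lie algebra on which $\bT$ acts trivially;
\item[(b)] an $F$-stable lattice $\Lambda\subset E$ and a torsion-free subgroup $\Pi$ of finite index in $\Lambda\rtimes F$ which surjects onto $F$;
\item[(c)] an $F$-equivariant homomorphism $\varphi:\Lambda\to\bT(\Q)\cap\bT(\R)^0$, with image in an arithmetic subgroup, such that $(\bigwedge\n^*)^{\varphi(\Lambda)}=(\bigwedge\n^*)^{\bT}$.
\end{itemize}
Then there are a simply connected completely solvable group $G$, a torsion-free lattice $\Gamma\subset G\rtimes F$ and a quasi-isomorphism
\[
C(\n,\bT\rtimes F)\to A_{PL}(\Gamma\backslash G).
\]
Moreover $\dim G=\dim\n$, and $C(\n,\bT\rtimes F)\otimes\R$ embeds quasi-isomorphically in the de Rham algebra as an algebra of $G$-invariant forms.
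\end{proposition}
\begin{proof}
Extend $\varphi$ to a homomorphism of vector groups $E_\R\to\bT(\R)^0$, and put
\[
G=\{(x,\varphi(\pi x)):x\in\bN(\R)\}\subset\bN(\R)\rtimes\bT(\R)^0.
\]
By (a) this is a subgroup. It is completely solvable, is normalized by $F$, and acts simply transitively on $\bN(\R)$.

The group $\varphi(\Lambda)\rtimes F$ preserves a $\Z$-lattice $L\subset\n$. After scaling, $\pi L\supset\Lambda$. The group $\Delta$ generated by $\exp L$ is a lattice in $\bN(\R)$ \cite[Theorem 2.12]{R}. Then
\[
\Gamma_1=\{(x,\varphi(\pi x)):x\in\Delta,\ \pi x\in\Lambda\}
\]
is an extension of $\Lambda$ by $\Delta\cap\ker\pi$, so it is an $F$-stable lattice in $G$. Let $\Gamma\subset\Gamma_1\rtimes F$ be the inverse image of $\Pi$. It is torsion-free. Put $M=\Gamma\backslash G=\Gamma\backslash\bN(\R)$.

Hattori's theorem \cite{Hat} says that invariant forms compute the cohomology of a completely solvable solvmanifold. Hence $H^*(M,\R)=H^*(\g)^F$. Identify $\g$ with $\n_\R$ as a vector space. On the $\chi$-weight space of $\bT$ in $\bigwedge\n_\R^*$ we have
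\[
d_\g=d_\n+\ell_\chi\wedge,\qquad \ell_\chi=\log\chi\circ\varphi\circ\pi.
\]
If $\chi\ne1$ occurs, then $\ell_\chi\neq0$ by (c). Choose a $\bT$-fixed vector $Z$ with $\ell_\chi(Z)=1$. On this weight space $d_\g\iota_Z+\iota_Zd_\g$ is the identity plus a nilpotent operator, so the weight space is acyclic. This proves the assertion over $\R$.

Now triangulate $M$ smoothly. The group $\Gamma$ acts on the affine space $\bN$ by polynomial maps over $\Q$. A rational polynomial function on the boundary of a simplex extends to the simplex. By induction on skeleta we obtain a $\Gamma$-equivariant map $\widetilde M\to\bN(\R)$ which is polynomial over $\Q$ on each simplex. It induces a homotopy equivalence of the quotients. Pulling back forms gives a morphism $C(\n,\bT\rtimes F)\to A_{PL}(M)$. This is a quasi-isomorphism after tensoring with $\R$, hence also over $\Q$.
\end{proof}

\begin{corollary}\label{lattice2}
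Let $(\n,\bT)$ be a pair, where the torus $\bT$ is $\Q$-anisotropic and $\R$-split. If there is a non-zero $\bT$-invariant homomorphism $\n\to\Q$, then $C(\n,\bT)$ is a model of a completely solvable solvmanifold, in the sense of Proposition \ref{lattice}.
\end{corollary}
\begin{proof}
By Dirichlet's unit theorem for tori \cite{Ono}, an arithmetic subgroup of $\bT$ meets the vector group $\bT(\R)^0$ in a lattice. A lattice is not covered by finitely many hyperplanes. So it contains an element $\tau$ with $\chi(\tau)\ne1$ for every non-trivial weight $\chi$ of $\bigwedge\n^*$. Take $F=1$, $\Pi=\Lambda=\Z$ and $\varphi(1)=\tau$.
\end{proof}

\section{Local systems with acyclic tensor powers}\label{acyclic}

\subsection{Construction}
Fix $n\ge1$. Put $r=n+1$, and choose a prime $p\ge2n+3$ and a cyclic number field $K$ of degree $p$. It is totally real, so its norm one torus $\bT_K$ is $\Q$-anisotropic and $\R$-split.

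Let $\fa$ be the $\Q$-Lie algebra of strictly upper triangular matrices of size $r+1$ over $K$. Let $\bT_0=\bT_K^r$ be the group of matrices ${\rm diag}(t_1,\dots,t_r,1)$ with $t_i\in\bT_K$. Then $P=K^{r+1}$ is a module over $(\fa,\bT_0\rtimes\Gal(K/\Q))$, and
\[
\varepsilon:P\to\Q,\qquad \varepsilon(v)={\rm Tr}_{K/\Q}(v_{r+1}),
\]
is a surjection onto the trivial module.

\begin{lemma}\label{vanish}
We have $H^i(\fa,P^{\otimes k})^{\bT_0}=0$ for $0\le i,k\le n+1$ and $(i,k)\ne(0,0)$.
\end{lemma}
\begin{proof}
Let $\fv$ be the complex Lie algebra of strictly upper triangular matrices of size $r+1$, and put $P_0=\C^{r+1}$. Then $\fa_\C=\fv^p$, and $P^{\otimes k}_\C$ is a sum of exterior tensor products of the modules $P_0^{\otimes k_\sigma}$ with $k_1+\dots+k_p=k$. Let $\mathbf D=\{{\rm diag}(t_1,\dots,t_r,1)\}$. Over $\C$, the torus $\bT_0$ is the kernel of the multiplication $\mathbf D^p\to\mathbf D$. By the K\"unneth formula, $H^*(\fa,P^{\otimes k})^{\bT_0}_\C$ is therefore a sum of spaces
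\[
\bigotimes_{\sigma=1}^p H^*(\fv,P_0^{\otimes k_\sigma})_\chi,
\]
with the same character $\chi$ of $\mathbf D$ in every factor.

If $\chi$ is non-trivial, each factor with $k_\sigma=0$ lies in positive degrees. So the product lies in degrees $\ge p-k\ge n+2$.

Suppose that $\chi$ is trivial. By Kostant's theorem \cite{Ko}, if $V_\lambda$ is irreducible of highest weight $\lambda$, the weights of $H^j(\fv,V_\lambda)$ under the full diagonal torus are $w(\lambda+\rho)-\rho$, where $w$ has length $j$ and $\rho=(r,\dots,1,0)$. A weight of $H^*(\fv,P_0^{\otimes m})$ which is trivial on $\mathbf D$ equals $(0,\dots,0,m)$. Adding $\rho$ gives $(r,\dots,1,m)$. For $1\le m\le r$ this has a repeated entry, so the weight does not occur. For $m=0$ it occurs only in degree zero. The lemma follows.
\end{proof}

\subsection{Lowering the degree of generators}
Let $W$ be a module over a pair $(\n,\bS)$, and write $W_k$ for $W$ placed in degree $k\ge1$. For dual bases $e_i,e^i$ of $\n,\n^*$, put $\nabla w=\sum_ie^i\cdot e_iw$. We regard $c\in C^{k+1}(\n,\bS;W^*)$ as a map $W\to\bigwedge^{k+1}\n^*$, so that
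\begin{equation}\label{cob}
(dc)(w)=d(c(w))-\sum_ie^i\,c(e_iw).
\end{equation}
When $c$ is a cocycle we obtain a DGA
\[
B(\n,\bS;W_k,c)=\Bigl(\bigwedge\n^*\otimes\bigwedge W_k\Bigr)^{\bS},\qquad dw=\nabla w+c(w).
\]
For $k=1$ this is $C(\tilde\n,\bS)$, where $\tilde\n$ is an abelian extension of $\n$ by $W^*$. The Lie algebra $\tilde\n$ is nilpotent, since $\n$ acts nilpotently on $W$.

Suppose that a homomorphism $\bS\to\Gal(K/\Q)$ is given. Then
\[
\n'=\n\oplus\fa,\qquad \bS'=\bT_0\rtimes\bS
\]
form a pair, with $\bT_0$ acting trivially on $\n$. Both $P$ and the modules over $(\n,\bS)$ are modules over it.

\begin{proposition}\label{lower}
Let $k\ge2$. There are a module $W'$ over $(\n',\bS')$, a cocycle $c'\in C^k(\n',\bS';W'^*)$ and morphisms of DGAs
\[
B(\n,\bS;W_k,c)\xrightarrow{i}B(\n',\bS';W_k,c)\xleftarrow{q}D\xrightarrow{j}B(\n',\bS';W'_{k-1},c')
\]
such that $i,j$ are $n$-equivalences and $q$ is a surjective quasi-isomorphism.
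\end{proposition}
\begin{proof}
The second algebra is $(\bigwedge\n^*\otimes\bigwedge W_k\otimes C(\fa,\bT_0))^{\bS}$. So the inclusion $i$ is an $n$-equivalence, by Lemma \ref{vanish} for trivial coefficients.

Embed $W^*$ in $W^*\otimes\Q[\bN]$, where $\bN=(\bN\rtimes\bS)/\bS$. The latter representation is a union of modules. Its Lie algebra cochain complex is a sum of copies of the algebraic de Rham complex of the affine space $\bN$, so it is exact in positive degrees. Hence $c$ becomes a coboundary in some module $R_0^*\supset W^*$. Put $R=R_0\otimes P$, and let $\mu:R\to W$ be the surjection given by $R_0\to W$ and $\varepsilon$. Then $c\circ\mu=db$ for some $b\in C^k(\n',\bS';R^*)$. Define
\[
W'=\ker\mu,\qquad c'=b|_{W'}.
\]
The cochain $c'$ is a cocycle. For $w\in W'\subset R$, write $\bar w$ for its copy in $W'_{k-1}$. Set
\[
D=\Bigl(\bigwedge\n'^*\otimes\bigwedge(W'_{k-1}\oplus R_k)\Bigr)^{\bS'},
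\]
\[
dx=\nabla x\quad(x\in R),\qquad d\bar w=\nabla\bar w+c'(w)-w.
\]

Define $q$ to be the identity on $\n'^*$, with $q(\bar w)=0$ and $q(x)=b(x)-\mu(x)$. By \eqref{cob} it commutes with $d$, and it is surjective. Filter both sides by the degree in $\n'^*$. Before taking invariants, the associated graded map is obtained by applying $\bigwedge\n'^*\otimes\bigwedge(-)$ to a quasi-isomorphism $[W'_{k-1}\to R_k]\to W_k$. Hence $q$ is a quasi-isomorphism.

Let $j$ be the quotient map which sends $R_k$ to zero. It remains to show that $H^{\le n+1}(\ker j)=0$. Filter $\ker j$ by the word length in $W'_{k-1}$. The associated graded complex is the sum of the complexes
\begin{equation}\label{pieces}
C\Bigl(\n',\bS';\ \bigwedge\nolimits^aW'_{k-1}\otimes\bigwedge\nolimits^eR_k\Bigr),\qquad a\ge0,\ e\ge1.
\end{equation}
If $a+e>n+1$, this complex lies in total degrees $>n+1$, because $k\geq 2$.

Call an $(\fa,\bT_0)$-module $X$ acyclic if $H^{\le n+1}(\fa,X)^{\bT_0}=0$. Over $(\fa,\bT_0)$, the module $W$ is trivial and $R$ is a sum of copies of $P$. The exact sequence
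\[
0\to X\otimes W'\to X\otimes R\to X\otimes W\to0
\]
shows that $X\otimes W'$ is acyclic whenever $X$ and $X\otimes P$ are. By Lemma \ref{vanish} and induction on $a$, the module $W'^{\otimes a}\otimes P^{\otimes e}$ is acyclic for $e\ge1$ and $a+e\le n+1$. The coefficient module in \eqref{pieces} is a direct summand of a sum of copies of this module. By the Hochschild--Serre spectral sequence for $\fa\subset\n'$, the complex \eqref{pieces} has no cohomology in degrees $\le n+1$. This completes the proof.
\end{proof}

\section{Minimal models of solvmanifolds}

We keep $n$, $p$ and $K$ as in Section \ref{acyclic}.

\begin{proposition}\label{hirsch}
Let $(\n,\bS)$ be a pair with a homomorphism $\bS\to\Gal(K/\Q)$, and let $\A$ be a Sullivan algebra with an $n$-equivalence $\A\to C(\n,\bS)$. Let $\A'$ be obtained from $\A$ by finitely many Hirsch extensions. Then there is an $n$-equivalence
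\[
\A'\to C(\n',\bT_K^m\rtimes\bS)
\]
for some pair with an equivariant surjection $\n'\to\n$. Here $\bT_K^m$ acts trivially on $\n$, and $\bS$ acts on each factor $\bT_K$ through $\Gal(K/\Q)$.
\end{proposition}
\begin{proof}
By induction we may assume that $\A'=\A\otimes\bigwedge(y)$, with $\deg y=k$. Let $c$ be the image of $dy$ in $C(\n,\bS)$. By (M1) there is an $n$-equivalence $\A'\to B(\n,\bS;W_k,c)$, where $W=\Q y$ is the trivial module. If $k\ge2$, apply Proposition \ref{lower}: compose with $i$, lift through $q$ by (M2), and compose with $j$. After $k-1$ such steps the module sits in degree one, and the target is the algebra of a pair of the required form.
\end{proof}

\begin{theorem}\label{solv}
A minimal algebra $\M=\bigwedge V$ generated in degrees $\le n$ is the $n$-minimal model of a solvmanifold if and only if $\dim V<\infty$ and $V^1\ne0$. The solvmanifold can be chosen completely solvable.
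\end{theorem}
\begin{proof}
The conditions are necessary by Proposition \ref{finite} and because $0\ne H^1(\g)\subset H^1(\Gamma\backslash G,\R)$. Conversely, they imply that $\M$ is obtained by finitely many Hirsch extensions from $\bigwedge(x)$, where $x\in V^1$ is closed and non-zero. Apply Proposition \ref{hirsch} with $\n=\Q$, $\bS=1$ and $\A=\bigwedge(x)$, and then Corollary \ref{lattice2}.
\end{proof}

For infra-solvmanifolds we let the Galois group act, in order to remove the class of degree one.

\begin{theorem}\label{infra}
A minimal algebra $\M=\bigwedge V$ generated in degrees $\le n$ is the $n$-minimal model of an infra-solvmanifold if and only if $\dim V<\infty$.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{finite}. Let $F=(\Z/p)^2$ and fix a surjection $F\to\Gal(K/\Q)$. By a theorem of Hiller and Sah \cite{HS}, $F$ is the holonomy group of a closed flat manifold with $b_1=0$. Its fundamental group $\Pi_0$ has finite index in $\Lambda_0\rtimes F$ for an $F$-lattice $\Lambda_0$ with $\Lambda_0^F=0$. Let $U\subset\bT_K(\Q)$ be the group of totally positive units of $K$. It is a lattice in $\bT_K(\R)^0$, and $U^F$ is trivial. Put
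\[
\Lambda=U\oplus\Lambda_0,\qquad \Pi=U\rtimes\Pi_0,\qquad E=\Lambda\otimes\Q.
\]

Regard $E$ as an abelian Lie algebra. Since $E^F=0$, the $n$-minimal model $\A=\bigwedge Y$ of $C(E,F)$ is finitely generated, with $Y^1=0$, by (M3). Its acyclic closure $\A\otimes\bigwedge\bar Y$, where $\bar Y^i=Y^{i+1}$, is obtained by finitely many Hirsch extensions and has cohomology $\Q$. Apply Proposition \ref{hirsch} to $\A'=\A\otimes\bigwedge\bar Y\otimes\M$. As $\M\to\A'$ is a quasi-isomorphism, we obtain an $n$-equivalence $\M\to C(\n',\bT_K^m\rtimes F)$ and an equivariant surjection $\n'\to E$.

It remains to satisfy condition (c) of Proposition \ref{lattice}. Write characters additively. Choose integers $a_1,\dots,a_m$ with $\sum a_i\chi_i\ne0$ for each of the finitely many non-zero weights $(\chi_1,\dots,\chi_m)$ of $\bT_K^m$ in $\bigwedge\n'^*$. A non-zero character of $\bT_K$ is non-trivial on $U$. So $\varphi(u,\lambda)=(u^{a_1},\dots,u^{a_m})$ satisfies (c), and the theorem follows.
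\end{proof}

\section{Cohomology of two symplectic Lie algebras}

\subsection{Centres}
Consider finite-dimensional graded vector spaces $H$ with an operator $L$ of degree two. We say that $H$ \emph{has centre $c$} if $L^j:H^{c-j}\to H^{c+j}$ is bijective for all $j\ge0$. This is a Zariski-open condition on $L$. Every $H$ is a direct sum of strings $\langle v,Lv,\dots,L^lv\rangle$, and such a string has centre $\deg v+l$. By the Clebsch--Gordan formula, a tensor product of strings with centres $c$ and $c'$ is a sum of strings with centre $c+c'$. Thus centres add under tensor products. Also, if $H'\ne0$ has centre $c'$ and $H\otimes H'$ has centre $c+c'$, then $H$ has centre $c$.

\subsection{The Lie algebras $\s_r$}
Let $\fv\subset\mathfrak b\subset\mathfrak{gl}_r$ be the strictly upper triangular and the upper triangular matrices. Put $\s_r=\fv\ltimes(\mathfrak{gl}_r/\mathfrak b)$, with the second factor abelian. It is nilpotent of dimension $r(r-1)$. Let $\theta_{ij}$, for $i\ne j$, be the negative of the form dual to the matrix unit $E_{ij}$. Reading indices modulo $r$, we have
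\begin{equation}\label{structure}
d\theta_{ik}=\sum_j\theta_{ij}\theta_{jk},
\end{equation}
where $j$ runs over the indices strictly between $i$ and $k$ in the cyclic order. The algebra $\s_3$ is the commutator algebra in Sawai's example \cite{Saw}.

Give $\theta_{ij}$ the weight $e_i-e_j$ in the root lattice $Q_r\subset\Z^r$. The differential preserves weights. By \eqref{structure}, the shift $\theta_{ij}\mapsto\theta_{i+1,j+1}$ and the reflection $\theta_{ij}\mapsto-\theta_{-j,-i}$ are automorphisms; for this cyclic symmetry see \cite{BV}. Put
\[
u_{ij}=\theta_{ij}\theta_{ji},\qquad x_i=\sum_{j\ne i}u_{ij}.
\]
The forms $x_i$ are closed and span a space $Z_r$ of dimension $r-1$. The form $\sum\lambda_ix_i=\sum_{i<j}(\lambda_i-\lambda_j)u_{ij}$ is symplectic when the $\lambda_i$ are distinct.

\begin{lemma}\label{centres}
For $\omega$ in a non-empty Zariski-open subset of $Z_r$, the weight spaces $H^*(\s_r)_\chi$ have the following centres with respect to $\omega$.
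\[
\begin{array}{c|cc|cccc}
r&3&3&4&4&4&4\\ \hline
\chi&0&e_1-e_2&0&e_2-e_1&2e_3-2e_2&e_1+e_2-2e_3\\ \hline
\text{centre}&3&2&6&8&7&4
\end{array}
\]
The same holds for all cyclic shifts of these weights.
\end{lemma}
\begin{proof}
It suffices to find one complex $\omega$ for each weight. Let $Fl_r$ be the variety of complete flags in $\C^r$. Let $\mathcal E$ be the homogeneous bundle given by a representation $E$ of the Borel subgroup. Bott's theorem \cite{Bott} identifies $H^q(Fl_r,\mathcal E)^{GL_r}$ with the zero weight space $H^q(\fv,E)_0$, compatibly with products. Since $\Omega^1$ corresponds to $(\mathfrak{gl}_r/\mathfrak b)^*$, we get
\begin{equation}\label{bott}
H^*(\s_r,E)_0=H^{*,*}(Fl_r,\mathcal E)^{GL_r},
\end{equation}
where $H^{p,q}(-,\mathcal E)=H^q(-,\Omega^p\otimes\mathcal E)$. In particular $H^*(\s_r)_0=H^*(Fl_r)$ and $Z_r=H^2(Fl_r)$. The case $\chi=0$ is the hard Lefschetz theorem for $Fl_r$.

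By Poincar\'e duality, replacing $\chi$ by $-\chi$ replaces a centre $c$ by $r(r-1)-c$. Using also the shift and the reflection, we are reduced to the weights
\[
e_3-e_1\quad(r=3),\qquad e_4-e_1,\quad 2e_4-2e_1,\quad 2e_4-e_1-e_2\quad(r=4).
\]
We must show that their centres are $2,4,5,4$. Let $k\in\{1,2\}$ be the coefficient of $e_r$.

Filter the cochain complex by the number of factors $\theta_{rj},\theta_{jr}$. By \eqref{structure}, the associated graded complex is that of $\s_{r-1}$ with coefficients in $\bigwedge A\otimes\bigwedge A^*$. Here $A=\langle\theta_{rj}\rangle$ is the standard representation of $GL_{r-1}$, with highest weight vector $\theta_{r1}$, and $A^*=\langle\theta_{jr}\rangle$. By \eqref{bott}, the first page in weight $\chi$ is
\[
E_1=\bigl(N_k\otimes H^{*,*}(Fl_{r-1},\mathcal L)\bigr)^{GL(A)},\qquad N_k=\bigoplus_j\bigwedge\nolimits^{j+k}A\otimes\bigwedge\nolimits^jA^*.
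\]
In the first three cases $\mathcal L$ is the pull-back of $\mathcal O(k)$ from the space of lines $\mathbb P(A)$. In the last case it is the pull-back of $\mathcal O(1)$ from $\mathbb P(\bigwedge^2A)$.

Bott's formula for projective space \cite{Bott} gives $H^{*,*}(\mathbb P(W),\mathcal O(1))=W^*$, in degree $0$. It also gives $H^{*,*}(\mathbb P(W),\mathcal O(2))=S^2W^*\oplus\bigwedge^2W^*$, with the summands in degrees $0$ and $1$. If $r=3$, then $Fl_2=\mathbb P(A)$. If $r=4$, then $Fl_3$ is a $\mathbb P^1$-bundle over the relevant plane. This tensors the cohomology with $\langle1,h\rangle$, where $h\in Z_3$ is non-zero on the fibres.

By Pieri's rule, $S^2A$ does not occur in $N_2$, and the copies of $\bigwedge^kA$ in $N_k$ are exactly $x_r^j\bigwedge^kA$ for $0\le j<r-k$. Therefore
\[
E_1\cong\C[x_3]/(x_3^2)\quad(r=3),\qquad E_1\cong\C[x_4,h]/(x_4^{4-k},h^2)\quad(r=4),
\]
with the generator in degree $1,1,3,2$ in the four cases. In each case all degrees have the same parity, so $E_1=E_\infty$. The centres of $E_1$ with respect to $x_3$, respectively $x_4+h$, are $2,4,5,4$.

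This settles $r=3$. For $r=4$, extend $h$ to $\tilde h\in Z_4$ and split the filtration on $H^*(\s_4)_\chi$. Conjugate the operator $tx_4+\tilde h$ by multiplication by $t^{-j}$ in filtration degree $k+2j$. As $t\to\infty$ the result tends to the operator $x_4+h$ on $E_\infty$. So $\omega=tx_4+\tilde h$ works for large $t$.
\end{proof}

\begin{lemma}\label{product}
There are closed forms $y_1,y_2,y_3$ on $\s_4$, of degrees $5,5,2$ and weights $e_2-e_1$, $2e_3-2e_2$, $e_1+e_2-2e_3$, such that $[y_1y_2y_3]\ne0$.
\end{lemma}
\begin{proof}
Put $c=\theta_{13}\theta_{32}\theta_{24}\theta_{41}$, $c'=\theta_{14}\theta_{42}\theta_{23}\theta_{31}$ and
\[
f=u_{13}u_{23}+u_{14}u_{24}+2u_{13}u_{24}+2u_{14}u_{23}+3u_{13}u_{14}+3u_{23}u_{24}.
\]
Define
\begin{align*}
y_1&=\theta_{21}(c+c'+f),\\
y_2&=\theta_{32}\theta_{31}\theta_{12}(u_{14}+u_{34})-\theta_{32}\theta_{34}\theta_{42}(u_{14}+u_{12}),\\
y_3&=\theta_{13}\theta_{23}.
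\end{align*}
With $t_{ijk}=\theta_{ij}\theta_{jk}\theta_{ki}$, equation \eqref{structure} gives
\begin{align*}
du_{12}&=-t_{123}-t_{124},& du_{13}&=t_{123}-t_{134},& du_{14}&=t_{124}+t_{134},\\
du_{23}&=-t_{123}-t_{234},& du_{24}&=t_{234}-t_{124},& du_{34}&=-t_{134}-t_{234},
\end{align*}
and
\begin{align*}
dc&=t_{124}(u_{23}-u_{13})+t_{134}(u_{24}-u_{23}),\\
dc'&=t_{123}(u_{24}-u_{14})+t_{234}(u_{14}-u_{13}).
\end{align*}
Since $t_{ijk}u_{lm}=0$ for $\{l,m\}\subset\{i,j,k\}$, we find $df=-dc-dc'$. Further $d\theta_{21}=\theta_{23}\theta_{31}+\theta_{24}\theta_{41}$, so
\[
d\theta_{21}\cdot f=\theta_{23}\theta_{31}u_{14}u_{24}+\theta_{24}\theta_{41}u_{13}u_{23}=-d\theta_{21}\cdot(c+c').
\]
Hence $dy_1=0$. The two terms whose difference is $y_2$ both have differential $\theta_{31}\theta_{12}\theta_{34}\theta_{42}(u_{14}-u_{23})$, so $dy_2=0$. Also $dy_3=\theta_{12}\theta_{23}\theta_{23}=0$.

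Finally $y_1y_3=\theta_{21}\theta_{13}\theta_{23}u_{14}u_{24}$. Only the monomial of $y_2$ containing $u_{34}$ has non-zero product with this form. So $y_1y_2y_3=\pm\prod_{i<j}u_{ij}$ is a volume form, which is not exact on a nilpotent Lie algebra.
\end{proof}

\section{Formality and the hard Lefschetz property}

\subsection{A non-formal hard Lefschetz solvmanifold}
Let $\fq=\s_3\oplus\s_4\oplus\s_4\oplus\s_4$. It has dimension $42$, and its forms have weights in $Q=Q_3\oplus Q_4^3$. The group $\Sigma=\Z/12$ acts on $\fq$ by simultaneous shifts, and fixes no non-zero element of $Q$. For $i\in\Z/3$ consider the closed form
\[
\xi_i=\theta_{i,i+1}\otimes y_i\otimes y_{i+1}\otimes y_{i+2},
\]
and let $\chi_i\in Q$ be its weight. Then $\chi_1+\chi_2+\chi_3=0$. Note that
\[
2+8+7+4=21=3+6+6+6.
\]
By Lemma \ref{centres} and Poincar\'e duality, there is a symplectic form $\omega_\fq\in Z_3\oplus Z_4^3$ such that
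\begin{equation}\label{good}
H^*(\fq)_\chi\text{ has centre }21\quad\text{for }\chi\in\{0\}\cup\{\pm g\chi_i:g\in\Sigma,\ i\in\Z/3\}.
\end{equation}
We now add an abelian summand and choose a torus so that only these weights contribute to the invariant forms.

Let $Y=\Z^3/\Z(1,1,1)$, with standard generators $\epsilon_1,\epsilon_2,\epsilon_3$. Let $J$ consist of the zero functional on $Y$ and the six differences of two coordinates. Put $\|y\|=\max_{\ell\in J}\ell(y)$. A vector $y\in Y_\Q$ lies in $Y$ exactly when $\ell(y)\in\Z$ for all $\ell\in J$. The non-zero elements of $Y$ have norm $\ge1$, with equality only for $\pm\epsilon_i$.

Let $I$ be the set of maps $\Sigma\to J$, and let $W$ be the space of maps $\Sigma\to Y_\Q$. The group $\Sigma$ acts on both by translation. Write $\epsilon_{i,g}\in W$ for the map with value $\epsilon_i$ at $g$ and $0$ elsewhere. Define equivariant linear maps
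\[
\psi:W\to Q_\Q,\quad \psi(\epsilon_{i,g})=g\chi_i;\qquad
\kappa:W\to\Q^I,\quad \kappa(\lambda)(\ell)=\sum_g\ell_g(\lambda_g).
\]
Let $R\subset Q_\Q\oplus\Q^I$ be the $\Sigma$-stable subspace of all $(\psi(\lambda),\kappa(\lambda)+\nu)$, where $\lambda\in W$ and $\nu\in\Q^I$ is $\Sigma$-invariant.

\begin{lemma}\label{select}
If $(\chi,v)\in R$ and $v\in\{0,1,-1\}^I$, then $\chi=0$ or $\chi=\pm g\chi_i$ for some $g$ and $i$.
\end{lemma}
\begin{proof}
Write $(\chi,v)=(\psi(\lambda),\kappa(\lambda)+\nu)$. For $h\in\Sigma$, the coordinates of $\kappa(h\lambda-\lambda)=hv-v$ are integers of absolute value $\le2$. Taking $\ell$ supported at one element of $\Sigma$, we see that all differences $\lambda_g-\lambda_{g'}$ lie in $Y$. Maximizing over $\ell\in I$ gives $\sum_g\|\lambda_{g+h}-\lambda_g\|\le2$. Sum over the eleven non-zero $h$. Each unordered pair is counted twice, so
\[
\sum_{\{g,g'\}}\|\lambda_g-\lambda_{g'}\|\le11.
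\]
If $\lambda$ is constant, then $\psi(\lambda)$ is $\Sigma$-invariant and hence zero. Otherwise some value is taken $m$ times with $0<m<12$, which gives $m(12-m)\ge11$ non-zero terms. So $m$ is $1$ or $11$, these terms equal $1$, and all other terms vanish. Thus $\lambda$ differs from a constant by some $\pm\epsilon_{i,g}$, and $\chi=\pm g\chi_i$.
\end{proof}

\begin{theorem}\label{example}
There is a completely solvable solvmanifold $M$ with a non-trivial triple Massey product and two invariant symplectic forms, exactly one of which has the hard Lefschetz property.
\end{theorem}
\begin{proof}
\emph{The manifold.} Let $\mathfrak e$ be the abelian Lie algebra whose dual has basis $\alpha_\ell,\beta_\ell$ for $\ell\in I$. Give $\alpha_\ell$ and $\beta_\ell$ the weights $\delta_\ell$ and $-\delta_\ell$, where $\delta_\ell$ is the standard basis of $\Z^I$. Let $\Sigma$ permute the indices. Put $\n_0=\fq\oplus\mathfrak e\oplus\Q^2$, where $\Q^2$ is abelian, of weight zero and fixed by $\Sigma$.

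Let $X$ be the image of $Q\oplus\Z^I$ in $(Q_\Q\oplus\Q^I)/R$. It is a $\Sigma$-lattice. It has no non-zero invariants, since $R$ contains all invariant vectors. The split torus with character group $X$ acts on $\n_0$, and $\Sigma$ acts on the resulting pair. Twist this pair by Galois descent along a totally real field with Galois group $\Sigma$, for instance the subfield of degree $12$ of $\Q(e^{2\pi\sqrt{-1}/73})$. We obtain a pair $(\n,\bT)$ which is isomorphic over $\R$ to the original one, and in which $\bT$ is $\Q$-anisotropic. The summand $\Q^2$ allows us to apply Corollary \ref{lattice2}. We get a solvmanifold $M$ of dimension $44+2|I|$ whose de Rham algebra has the model
\[
C=\bigoplus_{(\chi,v)\in R}\Bigl(\bigwedge\fq_\R^*\Bigr)_\chi\otimes\Bigl(\bigwedge\mathfrak e_\R^*\Bigr)_v\otimes\bigwedge(\R^2)^*.
\]

\emph{The hard Lefschetz form.} Let $\omega=\omega_\fq+\sum_\ell\alpha_\ell\beta_\ell+\omega_0\in C$, where $\omega_0$ is an area form on $\R^2$. It is symplectic. The space $(\bigwedge\mathfrak e^*)_v$ vanishes unless $v\in\{0,1,-1\}^I$. In that case it is a tensor product of spaces $\langle1,\alpha_\ell\beta_\ell\rangle$, $\langle\alpha_\ell\rangle$ and $\langle\beta_\ell\rangle$, each with centre $1$. By Lemma \ref{select} and \eqref{good}, $H^*(C)$ has centre $21+|I|+1=\frac12\dim M$. So $\omega$ has the hard Lefschetz property.

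\emph{The Massey product.} Put $v_i=\kappa(\epsilon_{i,0})$ and
\[
m_i=\prod_{v_i(\ell)=1}\alpha_\ell\prod_{v_i(\ell)=-1}\beta_\ell.
\]
This form has even degree, by the symmetry $\ell\mapsto-\ell$. The closed form $\Xi_i=\xi_im_i$ has weight $(\chi_i,v_i)\in R$, so it lies in $C$. For each $\ell$, the triple $(v_1(\ell),v_2(\ell),v_3(\ell))$ is zero or a permutation of $(1,-1,0)$. Hence $m_1m_2m_3\ne0$.

Write $\n_0=\s_3\oplus\mathfrak h$ and $\Xi_i=\theta_{i,i+1}\eta_i$. The $\eta_i$ are closed forms of even degree on $\mathfrak h$, and $[\eta_1\eta_2\eta_3]\ne0$ by Lemma \ref{product}. In $C$ we have
\[
\Xi_1\Xi_2=d(\theta_{13}\eta_1\eta_2),\qquad \Xi_2\Xi_3=d(\theta_{21}\eta_2\eta_3).
\]
So $\langle[\Xi_1],[\Xi_2],[\Xi_3]\rangle$ is defined and is represented by
\[
(\theta_{13}\theta_{31}+\theta_{12}\theta_{21})\eta_1\eta_2\eta_3=x_1\eta_1\eta_2\eta_3.
\]
In $H^*(\n_0)$ this is a non-zero element of $H^2(\s_3)\otimes H^*(\mathfrak h)$. The space $H^1(\s_3)$ is spanned by $\theta_{12},\theta_{23},\theta_{31}$, whose pairwise products are exact. Hence every element of the ideal generated by $[\Xi_1]$ and $[\Xi_3]$ has zero component in $H^2(\s_3)\otimes H^*(\mathfrak h)$. The Massey product is therefore non-zero modulo its indeterminacy, and $M$ is not formal.

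\emph{The second form.} Replace the $\s_3$-component of $\omega$ by the symplectic form $x_1-x_2=2u_{12}+u_{13}-u_{23}$. We have $(x_1-x_2)\theta_{12}=-d(\theta_{13}\theta_{32})$. So $H^*(\s_3)_{e_1-e_2}$ now contains a string with centre $1$ instead of $2$. The summand of $H^*(C)$ of weight $(\chi_1,v_1)$ then contains a string with centre $\frac12\dim M-1$, and the hard Lefschetz property fails.
\end{proof}

\subsection{Two-step solvable groups}
The last step of the next proof adapts the determinant argument in Deligne's semi-simplicity theorem \cite[Section 4.2]{De}.

\begin{theorem}\label{twostep}
Let $\Gamma\backslash G$ be a solvmanifold with $[G,G]$ abelian, and let $\omega$ be a symplectic form on it, not necessarily invariant. Then $\omega$ has the hard Lefschetz property if and only if $\mathbf U_G$ is abelian. In that case $\Gamma\backslash G$ is formal.
\end{theorem}
\begin{proof}
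If $\mathbf U_G$ is abelian, both properties hold by \cite{K2}. Suppose that $\omega$ has the hard Lefschetz property.

The algebraic hull of $\Gamma$ is the Zariski-closure of $\Gamma$ in the hull $\mathbf H_G$ of $G$, and both have unipotent radical $\mathbf U_G$ (see \cite[Section 2]{K2}). Write them as $\mathbf U_G\rtimes\bT$ and $\mathbf U_G\rtimes\bT_G$, where $\bT$ is defined over $\Q$ and $\bT_G\supset\bT$ is a torus over $\R$. Decompose $\fu=\fc\oplus V$ over $\Q$, where $\fc=\fu^{\bT}$ and $V$ is the sum of the non-trivial isotypic components. By density, $[\mathbf H_G,\mathbf H_G]$ is abelian, and its Lie algebra contains $V$. Hence $V$ is an abelian ideal. By Theorem \ref{baues}, the de Rham algebra has the model
\[
\bigwedge\fc_\R^*\otimes W,\qquad W=\Bigl(\bigwedge V_\R^*\Bigr)^{\bT},
\]
which is the cochain complex of $\fc$ with coefficients in $W$.

Represent $[\omega]$ in this model. The representative is non-degenerate, since its top power is not zero. By $\bT$-invariance it has the form $\omega_\fc+\omega_V$. Both terms are closed, because $d$ preserves the degree in $V^*$. Let $\dim\fc=2a$ and $\dim V=2m$. The Lefschetz decomposition for $\omega_V$ commutes with $\fc$ and $\bT$. If $W_j$ denotes the primitive part of $W$ in degree $j$, we get
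\[
H^*(\Gamma\backslash G,\R)=\bigoplus_j H^*(\fc,W_j)\otimes\R[\omega_V]/(\omega_V^{m-j+1}).
\]
The last factor, placed so as to start in degree $j$, has centre $m$. Hence each $H^*(\fc,W_j)$ has centre $a$ with respect to $\omega_\fc$. For $j=0$, the theorem of Benson and Gordon \cite{BG} shows that $\fc$ is abelian. Moreover $\omega_\fc^a:H^0(\fc,W)\to H^{2a}(\fc,W)$ is bijective. This is the natural map $W^\fc\to W/\fc W$. So the submodule $\fc W$ has no non-zero invariants, and $\fc W=0$ by Engel's theorem.

Let $V'$ be a $\bT$-stable complement, over $\Q$, of $(V^*)^\fc$ in $V^*$. We claim that the character $\det V'$ of $\bT$ is trivial. The eigenvalues of elements of $\Gamma$ on $\fu$ are algebraic units, since $\Gamma$ meets the nilradical of $G$ in a lattice \cite[Chapter III]{R}. So the values of $\det V'$ on $\Gamma$, being rational, are $\pm1$. On the other hand $\bT_G$ preserves $\fc$, $V$ and $(V^*)^\fc$. Thus $\det V'$ extends to the real character $\det(V^*/(V^*)^\fc)$ of $\bT_G$, which is positive on the connected group $G$. The claim follows from the density of $\Gamma$.

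The top exterior power of $V'$ therefore lies in $W$ and is killed by $\fc$. Hence $V'$ is $\fc$-stable. It has no non-zero invariants, so $V'=0$. Thus $[\fc,V]=0$, and $\fu$ is abelian.
\end{proof}

\section{Remarks}

\begin{remark}
The hypothesis of Theorem \ref{twostep} cannot be weakened to derived length three. Sawai's example has derived length three and a non-abelian unipotent hull, and it has the hard Lefschetz property (\cite{Saw}, \cite[Section 9]{Kas}).
\end{remark}

\begin{remark}
We have not tried to keep dimensions small. The manifold of Theorem \ref{example} has dimension $44+2\cdot7^{12}$, almost all of which comes from the abelian summand $\mathfrak e$. We do not know the least dimension of a non-formal hard Lefschetz solvmanifold.
\end{remark}

\end{document}
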